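\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On evolutionary processes in large $N$ field theory\\ with an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large $N$ quantum mechanics reduces to a classical motion in a corrected potential. We study what replaces this reduction in $d\ge2$ space-time dimensions, for homogeneous states and an arbitrary potential $U$. We prove that at late times the effective mass of every bounded solution is a reflectionless potential in time, at any energy. Near a vacuum with $U''>0$ all oscillations die out, and the same holds for highly excited states of theories close to the quartic one. Near a vacuum of mass $m$ with a singlet bound state of mass between $m$ and $2m$ we construct exact periodic solutions. For polynomial potentials of degree six or more in the field, an undamped motion requires correlated pairs of arbitrarily high momenta.
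\end{abstract}

\section{Introduction}

A quantum field displaced from its vacuum may oscillate forever, or it may lose its motion to the particles it creates. Perturbation theory cannot usually decide between the two, since the question concerns infinite times. The $O(N)$ vector model at $N=\infty$ \cite{MZ} is a natural place to ask it. There the field is free, but its mass depends on time and is fixed self-consistently.

Time-dependent solutions of this model were studied in \cite{ARS}, where a scale invariant rolling solution and an expansion in small oscillations were obtained for $d=3$. Asnin \cite{Asnin} solved the case $d=1$ for every potential $U$. He showed that $\rho=\langle\vec\phi^{\,2}\rangle/N$ moves classically in the potential $U(\rho)+1/(8\rho)$, so that every well supports undamped oscillations. He left $d>1$ open, the obstacle being that $\rho$ is then an integral over a continuum of modes.

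Much is known in $d>1$ for the quartic potential. Its relaxation has been studied numerically and by self-consistent asymptotic ans\"atze \cite{Boy,SC,CNGS,MCMG}, and special exact solutions were found by resolvent methods \cite{Mak,Fein}. The closest work to ours is that of Giachetti, Solfanelli and Defenu \cite{GSD}. They identify the quartic mode equations with an integrable system, and argue that oscillations persist on a lattice and disappear in the continuum. Their integrals of motion are special to the quartic potential. For the $\phi^6$ model the late-time state has been studied by assuming that the mass settles \cite{HSS}. We know of no earlier theorem on the late-time motion for a non-quartic potential in $d>1$.

In this paper we treat an arbitrary potential, without a cutoff in $d=2,3$ and with a smooth regulator in any $d\ge2$. We prove four results.
\begin{enumerate}
\item For every $U$ and at every energy, the late-time mass of a bounded solution is a reflectionless potential. In particular, a tachyonic mass cannot persist.
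\item If $U''>0$ and the departure from a quartic potential obeys an explicit bound on the range of the motion, the solution relaxes. The bound holds near every vacuum with $U''>0$.
\item If a vacuum of mass $m$ has a singlet bound state of mass between $m$ and $2m$, which requires $U''<0$, there are exact periodic solutions arbitrarily close to it. Their mass obeys a classical equation of motion.
\item If $U$ is a polynomial of degree at least three in $\rho$, every non-stationary late-time limit contains correlated pairs of arbitrarily high momenta.
\end{enumerate}
The proofs do not use integrability of the dynamics. They rely on the spectral theory of the Schr\"odinger operator in the time variable, in particular on theorems of Carmona \cite{Car}, Remling \cite{Rem} and Marchenko \cite{Mar}, which we state where they are used.

Section \ref{model} sets up the equations. Section \ref{late} proves the first result, and sections \ref{rep}, \ref{att} and \ref{poly} prove the other three. Section \ref{sum} summarizes them and lists what remains open. Appendix \ref{exist} constructs bounded solutions from initial data.

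\section{Homogeneous states in the large $N$ limit -- A review}\label{model}

We work in real time, with the Lagrangian $\frac12(\partial\vec\phi)^2-NU(\vec\phi^{\,2}/N)$ and a smooth function $U$. At $N=\infty$ each component of $\vec\phi$ is a free field of squared mass
\begin{equation}\label{gap}
u(t)=F(\rho(t)),\qquad F=2U' .
\end{equation}
Here $u$ is the field $i\lambda$ of \cite{Asnin}. A mode with momentum $k$ obeys
\begin{equation}\label{mode}
\ddot f+(x+u(t))f=0,\qquad x=k^2 .
\end{equation}
Let $\nu$ be the image of $d^{d-1}k/(2\pi)^{d-1}$ under $k\mapsto x$, multiplied by a regulator if one is needed. Fix a reference mass $\mu>0$ and put $\omega=\sqrt{x+\mu^2}$. We assume throughout that
\begin{equation}\label{hyp}
\nu\text{ has a density which is positive a.e. on }(0,\infty),\qquad \int\omega^{-3}d\nu<\infty .
\end{equation}
This holds without a regulator in $d=2,3$. It holds in every $d\ge2$ with a positive regulator that decays fast enough.

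A homogeneous state is described by real measures $A,B,C$ on $[0,\infty)$. They are the distributions in $x$ of $\langle\phi^2\rangle$, $\frac12\langle\phi\dot\phi+\dot\phi\phi\rangle$ and $\langle\dot\phi^2\rangle$, per component. The uncertainty relation says that
\begin{equation}\label{unc}
\Gamma=\begin{pmatrix}A&B\\B&C\end{pmatrix}\qquad\text{satisfies}\qquad
\Gamma+\frac{i\nu}{2}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ge0 .
\end{equation}
Atoms are allowed. A symmetry breaking expectation value is an atom at $x=0$. If $T_x(t)$ is the transfer matrix of (\ref{mode}), the state evolves as $\Gamma(t)=T_x(t)\Gamma(0)T_x(t)^{\sf T}$, that is,
\begin{equation}\label{ABC}
\dot A=2B,\qquad \dot B=C-(x+u)A,\qquad \dot C=-2(x+u)B .
\end{equation}

Define the occupation $n$ and the complex pair amplitude $p$ by
\begin{equation}\label{np}
\omega A=\tfrac12\nu+n+\re p,\qquad C/\omega=\tfrac12\nu+n-\re p,\qquad B=\im p .
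\end{equation}
In terms of densities with respect to a common measure, (\ref{unc}) reads $n\ge0$ and $|p|^2\le n(n+\nu)$. The subtracted field $\rho$ and the energy density per component are
\begin{equation}\label{rho}
\rho=\int\Bigl(dA-\frac{d\nu}{2\omega}\Bigr),\qquad
E=K+U(\rho)-\tfrac12\mu^2\rho,\qquad K=\int\omega\,dn .
\end{equation}
A different subtraction only shifts the argument of $U$. From $|p|\le n+\sqrt{n\nu}$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\int_{x\ge X}\frac{dn+d|p|}{\omega}\le\frac{2K}{X+\mu^2}+\Bigl(K\int_{x\ge X}\omega^{-3}d\nu\Bigr)^{1/2}.
\end{equation}
So a bound on $K$ bounds $\rho$ and makes its integral converge uniformly.

A \emph{bounded solution} is a continuous function $u(t)$ together with states $\Gamma(t)$ which satisfy (\ref{gap}), (\ref{ABC}) and $\sup_tK<\infty$. Let $U_{\rm eff}(\rho)$ be the infimum of $E$ over states with a given $\rho$. For a single mode this is the corrected potential of \cite{Asnin}, up to a constant and the subtraction. Appendix \ref{exist} shows that any state trapped in a well of $U_{\rm eff}$ gives a bounded solution.

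\begin{lemma}\label{compact}
For a bounded solution on $[0,\infty)$, every sequence $t_j\to\infty$ has a subsequence along which $u(t_j+t)$ converges locally uniformly and $\Gamma(t_j+t)$ converges vaguely. The limit is a bounded solution on $\R$.
\end{lemma}
\begin{proof}
The part of $\rho$ with $x\le X$ has derivative $2B([0,X])$, which is bounded. The rest is uniformly small by (\ref{tail}). Hence $\rho$ and $u$ are bounded and uniformly continuous. The measures $\Gamma(t_j)$ are bounded on compact sets, so we can extract a subsequence on which both $u(t_j+\cdot)$ and $\Gamma(t_j)$ converge. The transfer matrices then converge locally uniformly in $(x,t)$. Condition (\ref{unc}) and the bound on $K$ pass to the limit, and so does (\ref{gap}), by (\ref{tail}).
\end{proof}

We call these limits the \emph{late-time limits} of the solution. We say that the solution \emph{relaxes} if all of them are independent of time. In that case $u(t+s)-u(t)\to0$ as $t\to\infty$, locally uniformly in $s$.

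\begin{lemma}\label{const}
A bounded solution on $\R$ with constant $\rho$ and $u=m^2\ge0$ is independent of time.
\end{lemma}
\begin{proof}
Put $\omega_m=\sqrt{x+m^2}$ and $D=C-\omega_m^2A$. Then $\dot B=D$ and $\dot D=-4\omega_m^2B$. In the sense of tempered distributions,
\[
0=\tfrac12\ddot\rho=\int\cos(2\omega_mt)\,dD(0)-\int2\omega_m\sin(2\omega_mt)\,dB(0).
\]
Uniqueness of the Fourier transform gives $D(0)=0$ and $\omega_mB(0)=0$. If $m=0$, then $C(\{0\})=D(\{0\})=0$, so $B(\{0\})=0$ by (\ref{unc}). Thus $B=D=0$ at all times, and (\ref{ABC}) gives the claim.
\end{proof}

\section{Late-time analysis}\label{late}

In this section we show that the late-time mass belongs to a special class of functions which does not depend on $U$. The reason is that a finite energy cannot pay for a permanent amplification of the modes.

Eq. (\ref{mode}) is the eigenvalue equation $Hf=xf$ for
\[
H=-\partial_t^2-u(t).
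\]
Let $u$ be bounded and continuous on $\R$, and put $b=\sup u$, so that $H\ge-b$. For $z\notin[-b,\infty)$ let $\psi_\pm$ be the solutions of $H\psi=z\psi$ which decay exponentially at $\pm\infty$, and let $v_\pm=\dot\psi_\pm/\psi_\pm$. The Green's function of $H-z$ at coincident points satisfies
\begin{equation}\label{G}
G(z,t)=\frac1{v_--v_+},\qquad \frac{\dot G}{G}=v_++v_- .
\end{equation}
The function $u$ is called \emph{reflectionless} if $v_+(x+i0,t)=\overline{v_-(x+i0,t)}$ for a.e. $x>0$. If this holds for one $t$, it holds for all $t$.

\begin{theorem}\label{T1}
For any potential $U$, the function $u$ is reflectionless in every late-time limit of a bounded solution. Moreover, every bounded solution satisfies $\liminf_{t\to\infty}u(t)\ge0$.
\end{theorem}

We use two known results about a bounded $u$ on $[0,\infty)$. Let $\sigma$ be the spectral measure of $H$ on the half-line with a Dirichlet condition at $0$.
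\begin{itemize}
\item Carmona's formula \cite{Car}. Let $s_x$ solve (\ref{mode}) with $s_x(0)=0$, $\dot s_x(0)=1$. As $t\to\infty$, the measures $\pi^{-1}(s_x(t)^2+\dot s_x(t)^2)^{-1}dx$ converge vaguely to $\sigma$.
\item Remling's theorem \cite{Rem}. If the absolutely continuous part of $\sigma$ has a positive density a.e. on $(0,\infty)$, then every locally uniform limit of $u(t_j+\cdot)$ with $t_j\to\infty$ is reflectionless.
\end{itemize}
Obtaining absolutely continuous spectrum from integral bounds on transfer matrices, as we do next, is a standard idea \cite{Car,LS}.

\begin{proof}[Proof of Theorem \ref{T1}]
By (\ref{hyp}) and (\ref{unc}), the density of the absolutely continuous part of $\Gamma(0)$ has positive determinant a.e. Let $\gamma(x)>0$ be its smaller eigenvalue. Then
\[
\operatorname{tr}\Gamma(t)\ge\gamma(x)\bigl(s_x(t)^2+\dot s_x(t)^2\bigr)\,dx .
\]
Let $S\subset(0,\infty)$ be compact and of positive Lebesgue measure. Since $K$ is bounded, $M_S=\sup_t\operatorname{tr}\Gamma(t)(S)$ is finite. Carmona's formula and the Cauchy--Schwarz inequality give
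\[
\sigma(S)\ge\limsup_{t\to\infty}\frac1\pi\int_S\frac{dx}{s_x^2+\dot s_x^2}
\ge\frac1{\pi M_S}\Bigl(\int_S\sqrt\gamma\,dx\Bigr)^2>0 .
\]
If the density of $\sigma$ vanished on a subset of $(0,\infty)$ of positive measure, we could choose $S$ inside this subset and outside a null set carrying the singular part. That would give $\sigma(S)=0$. So Remling's theorem applies.

For a reflectionless $u$ we now recall the trace formula (see e.g. \cite{GS}). The function $\xi(\lambda,t)=\pi^{-1}\arg G(\lambda+i0,t)$ takes values in $[0,1]$. It vanishes for $\lambda<-b$, and by (\ref{G}) it equals $\frac12$ for a.e. $\lambda>0$. The resolvent expansion gives $2\sqrt{-z}\,G=1-u(t)/(2z)+o(1/z)$ as $z\to-\infty$. The exponential representation of the Herglotz function $G$ therefore takes the form
\begin{equation}\label{xi}
\log\bigl(2\sqrt{-z}\,G(z,t)\bigr)=\int_{-b}^0\frac{\xi(\lambda,t)}{\lambda-z}\,d\lambda,
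\qquad u(t)=2\int_{-b}^0\xi(\lambda,t)\,d\lambda .
\end{equation}
In particular $u\ge0$ in every late-time limit (compare \cite{HMR}). Lemma \ref{compact} then gives the last claim.
\end{proof}

By Marchenko's theorem \cite{Mar}, with the identification of his class given in \cite{HMR}, every bounded reflectionless $u$ is a locally uniform limit of multi-soliton potentials with a common bound. A multi-soliton potential has the form $u=2\sum q_j^2$, where $\ddot q_j=(\kappa_j^2-2\sum q_l^2)q_j$. In this sense the late-time motion is classical in every dimension, as it is in $d=1$. However, the mechanical system is now the same for all $U$. The potential only decides which of its trajectories occur, and we turn to this question next.

\section{Repulsive case}\label{rep}

In this section we assume $U''>0$. The main result is that only constant trajectories occur, provided $U''$ does not vary too much along the motion.

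Suppose that for large $t$ the field $\rho(t)$ stays in a compact interval $I$ on which $U''>0$. By Theorem \ref{T1} the set $F(I)\cap[0,\infty)$ is not empty. Write
\[
F(I)\cap[0,\infty)=[b-\Delta,\,b],\qquad L=\max_I\frac{|U'''|}{2(U'')^2}.
\]
Formula (\ref{xi}) remains valid with this upper bound $b$ in place of $\sup u$.

\begin{theorem}\label{T2}
A bounded solution as above relaxes if $\Delta=0$ or
\begin{equation}\label{crit}
L\,\Delta\,\log\frac{eb}{\Delta}<\frac1{200}.
\end{equation}
In particular it relaxes if $Lb<1/200$.
\end{theorem}

Together with appendix \ref{exist} this has two consequences.

\emph{Low energies, arbitrary potential.} Let $\rho_0$ be a strict local minimum of $U_{\rm eff}$ with $U''(\rho_0)>0$. It may be a true or a false vacuum, and the symmetry may be broken or unbroken. Condition (\ref{crit}) holds on a small interval $I$ around $\rho_0$, since $\Delta\to0$ as $I$ shrinks. So every state with $\rho(0)\in I$ and with energy below the values of $U_{\rm eff}$ at the ends of $I$ stays in the well and relaxes. The state need not have any smoothness in momentum.

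\emph{Arbitrary energy, nearly quartic potential.} Let $U$ be a quartic potential with positive coupling, plus $\varepsilon$ times any smooth function. For a given initial state, $I$ can be chosen independently of small $\varepsilon$, and $L=O(\varepsilon)$. So the state relaxes for small $\varepsilon$, however strong the quartic coupling is.

\medskip
To prove the theorem we fix a late-time limit. It is reflectionless, and $b-\Delta\le u\le b$. By Lemma \ref{const} it suffices to show that $u$ is constant, so we may assume $\Delta>0$. We choose the unit of time so that $b=1$, which does not affect (\ref{crit}). Let $h$ be the inverse of $F$ on $I$. Then
\[
\rho=h(u),\qquad h'>0,\qquad |(\log h')'|\le L .
\]

\subsection{An exact identity}

For $z\notin[0,\infty)$ define
\[
\cA=\int\frac{dA}{x-z},\qquad \cB=\int\frac{dB}{x-z},\qquad
\cD=\int\Bigl(\frac{dC}{x-z}+dA-\frac{d\nu}{\omega}\Bigr).
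\]
By (\ref{hyp}), (\ref{np}) and (\ref{tail}) these integrals converge uniformly in $t$ and are bounded in $t$. We apply (\ref{ABC}) on $x\le X$ and let $X\to\infty$. This gives
\begin{equation}\label{lax}
\dot\cA=2\cB,\qquad \dot\cB=\cD-2\rho-(z+u)\cA,\qquad \dot\cD=-2(z+u)\cB .
\end{equation}
Eliminating $\cB$ and $\cD$ leads to $\dddot\cA+4(z+u)\dot\cA+2\dot u\cA=-4\dot\rho$, the higher dimensional analog of the third order equation of \cite{Asnin}. For the quartic potential the source on the right can be removed by adding a constant to $\cA$, which gives the generating function used in \cite{GSD}. In general we have to estimate it.

Let $c>0$ be a constant and let $H\psi=z\psi$. Eqs. (\ref{lax}) give
\begin{equation}\label{Q}
\frac{d}{ds}\Bigl[(\cA+c)\dot\psi^2-2\cB\psi\dot\psi+(\cD+cz)\psi^2\Bigr]=q\,\frac{d(\psi^2)}{ds},
\qquad q=2\rho-cu ,
\end{equation}
where all functions are evaluated at time $s$.

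Fix $t$ and $z\notin[-1,\infty)$. Let $\Psi(s)$ be the Green's function, $(H-z)\Psi=\delta(s-t)$. It satisfies $\Psi(t)=G$ and $\dot\Psi(t\pm0)=Gv_\pm$. We integrate (\ref{Q}) with $\psi=\Psi$ over $s<t$ and over $s>t$, and use (\ref{G}). The result is
\[
\int q\,\frac{d(\Psi^2)}{ds}\,ds=G^2\bigl[(\cA+c)(v_-^2-v_+^2)-2\cB(v_--v_+)\bigr]=(\cA+c)\dot G-\dot\cA\,G .
\]
For $\re z\le0$ we have $\re\cA\ge0$, so $|\cA+c|\ge c$. Therefore
\begin{equation}\label{key}
\frac{\dot G}{G}=\frac{\dot\cA}{\cA+c}+\mathcal R,\qquad
|\mathcal R(z,t)|\le\frac1{c\,|G|}\Bigl|\int q\,\frac{d(\Psi^2)}{ds}\,ds\Bigr| .
\end{equation}
By (\ref{xi}), the left side of the identity is singular only on $[-1,0]$. The first term on the right is analytic in $\re z<0$. So the motion of $u$ has to come from the remainder $\mathcal R$, and we will show that $\mathcal R$ is too small to produce it.

\subsection{Estimate of the remainder}

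Let $\mathcal C$ be the boundary of the half-disc $|z|<2$, $\re z<0$, oriented counterclockwise. For $z\in\mathcal C\setminus\{0\}$ let $r$ be the distance from $z$ to $[-1,\infty)$. Then $r=|z|$ on the vertical segment, and $1\le r\le2$ on the arc.

Multiplying $(H-z)\Psi=\delta(s-t)$ by $\bar\Psi$ and integrating gives, with $L^2$ norms,
\[
\bar G=\|\dot\Psi\|^2-\int u|\Psi|^2ds-z\|\Psi\|^2 .
\]
The first two terms add up to a real number not less than $-\|\Psi\|^2$. So $|G|\ge r\|\Psi\|^2$. The real part gives $\|\dot\Psi\|^2\le|G|+\|\Psi\|^2$. Also $(H-z)[(s-t)\Psi]=-2\dot\Psi$, and $\|(H-z)^{-1}\|\le1/r$. Using $r\le2$ we obtain
\begin{equation}\label{norms}
\|\Psi\|^2\le\frac{|G|}{r},\qquad \|\dot\Psi\|^2\le\frac{3|G|}{r},\qquad
\|(s-t)\Psi\|\le\frac2r\,\|\dot\Psi\| .
\end{equation}

Define the local oscillation
\[
\delta=\sup_{|s-s'|\le1}|u(s)-u(s')|\le\Delta\le1,
\]
and suppose that $\delta>0$. For the given $t$ choose $c=2h'(u(t))$. As a function of $u$, the quantity $q=2h(u)-cu$ has derivative $c\,[h'(u)/h'(u(t))-1]$. Since $L\Delta<1$, its modulus is at most $2cL|u-u(t)|$.

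On the interval $[s-\frac12,s+\frac12]$ the function $u$ varies by at most $\delta$ and stays within $\min\{\Delta,\delta(2+|s-t|)\}$ of $u(t)$. So on this interval $q$ varies by at most $cW(s)$, where
\[
W(s)=2L\delta\,\min\{\Delta,\ \delta(2+|s-t|)\}.
\]
Let $\bar q(s)$ be the mean of $q$ over the interval. Then $|q-\bar q|\le cW$ and $|d\bar q/ds|\le cW$. Integrating the term with $\bar q$ by parts, we find
\[
\Bigl|\int q\,\frac{d(\Psi^2)}{ds}\,ds\Bigr|\le c\,\|W\Psi\|\,\bigl(\|\Psi\|+2\|\dot\Psi\|\bigr).
\]
We insert (\ref{norms}) and use $2+2\sqrt3/r\le8/r$ and $2(1+2\sqrt3)<9$. This gives
\begin{equation}\label{Rest}
|\mathcal R(z,t)|\le\frac{9L\delta}{r}\,\min\Bigl\{\Delta,\ \frac{8\delta}{r}\Bigr\}.
\end{equation}

\subsection{The contour integral}

The contour passes through the threshold $z=0$, so we insert a weight that vanishes there:
\[
\chi(z)=1-\frac{\eta^2}{(z-\eta)^2},\qquad \eta=\frac\delta4 .
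\]
For $\re z\le0$ it is analytic and $|\chi|\le2\min\{1,|z|/\eta\}$. On the negative axis $1-\chi$ is positive and has integral $\eta$. Put
\[
\tilde u(t)=2\int_{-1}^0\chi(\lambda)\,\xi(\lambda,t)\,d\lambda
=-\frac1{\pi i}\oint_{\mathcal C}\chi(z)\log\bigl(2\sqrt{-z}\,G(z,t)\bigr)\,dz .
\]
The two expressions agree by (\ref{xi}) and Cauchy's formula. By (\ref{xi}) we also have $0\le u-\tilde u\le2\eta=\delta/2$.

In the half-disc $|\dot\cA|=2|\cB|\le{\rm const}/|z|$, uniformly in $t$. So $\chi\dot\cA/(\cA+c)$ is bounded and analytic there, and its integral over $\mathcal C$ vanishes. By (\ref{Rest}), $\chi\mathcal R$ is also bounded on $\mathcal C$, uniformly in $t$. We may therefore differentiate $\tilde u$ under the integral sign, and (\ref{key}) gives
\[
\Bigl|\frac{d\tilde u}{dt}\Bigr|\le\frac1\pi\oint_{\mathcal C}|\chi|\,|\mathcal R|\,|dz| .
\]
The arc contributes at most $36L\delta\Delta$. The vertical segment contributes at most
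\[
\frac{36L\delta}{\pi}\int_0^\infty\min\Bigl\{1,\frac y\eta\Bigr\}\min\Bigl\{\Delta,\frac{8\delta}{y}\Bigr\}\frac{dy}{y}
=\frac{36L\delta\Delta}{\pi}\Bigl(2+\log\frac{32}{\Delta}\Bigr).
\]
The sum is less than $100L\delta\Delta\log(e/\Delta)$. Comparing $u$ at two times at most one unit apart, we conclude that
\[
\delta\le\frac\delta2+100\,L\Delta\log\frac e\Delta\cdot\delta .
\]
This contradicts (\ref{crit}). Hence $\delta=0$ and $u$ is constant. The last statement of Theorem \ref{T2} follows from $\Delta\log(eb/\Delta)\le b$. \qed

\section{Attractive case}\label{att}

In this section we construct exact periodic solutions for an arbitrary smooth potential near a vacuum with $U''<0$. They show that the sign of $U''$ in Theorem \ref{T2} is essential.

For $\Omega^2<4M$ put
\[
\rho_v(M)=\int\Bigl(\frac1{2\sqrt{x+M}}-\frac1{2\omega}\Bigr)d\nu,\qquad
\Pi(M,\Omega)=\int\frac{d\nu}{\sqrt{x+M}\,(4x+4M-\Omega^2)} .
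\]
A vacuum of mass $m>0$ satisfies $\rho_0=\rho_v(m^2)$ and $F(\rho_0)=m^2$. It has a singlet bound state of mass $\Omega_0$ if
\begin{equation}\label{bound}
1+F'(\rho_0)\,\Pi(m^2,\Omega_0)=0 .
\end{equation}
For $d=3$ this is the frequency equation of \cite{ARS}.

\begin{theorem}\label{T3}
Suppose that (\ref{bound}) holds with $m<\Omega_0<2m$. Then for every small $\epsilon>0$ there is a bounded time-periodic solution with
\begin{equation}\label{lame}
u(t)=M+2\epsilon\cos\vartheta(t),\qquad \dot\vartheta^2=\Omega^2+4\epsilon\cos\vartheta ,
\end{equation}
where $M=m^2+O(\epsilon)$ and $\Omega=\Omega_0+O(\epsilon)$. Its energy tends to that of the vacuum as $\epsilon\to0$.
\end{theorem}

In $d=2,3$ without a regulator, $\Pi$ diverges as $\Omega\to2m$. So the hypothesis holds for every sufficiently weak attraction. In $d=3$ one has $\Pi=(4\pi\Omega)^{-1}\operatorname{artanh}(\Omega/2m)$, and the hypothesis is
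\[
-\frac{4\pi m}{\log3}<U''(\rho_0)<0 .
\]

The function (\ref{lame}) is the one-gap Lam\'e potential. For it the vacuum fluctuations are linear in $u$, whereas the gap equation requires a nonlinear function of $u$. We supply the missing harmonics by condensates at special momenta. A similar screening of a pump by resonant waves is known in parametric wave turbulence \cite{ZLS}.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(M,\Omega)$ range over a small closed disc around $(m^2,\Omega_0)$ on which $M<\Omega^2<4M$. All estimates below are uniform on this disc. Since $F'(\rho_0)\neq0$, the function $F$ has a smooth local inverse $h$.

\emph{Modes.} Take $\vartheta(0)=0$ and $\dot\vartheta>0$, and let $t_*$ be the period of $u$. Put
\[
y=\epsilon\cos\vartheta,\qquad a=x+M-\tfrac14\Omega^2,\qquad
g_x(t)=\frac{a-y(t)}{2\sqrt{(x+M)(a^2-\epsilon^2)}} .
\]
For $x\ge0$ the quantity $a$ is comparable to $x+1$. From $\dot y^2=(\epsilon^2-y^2)(\Omega^2+4y)$ and $\ddot y=2\epsilon^2-\Omega^2y-6y^2$ one finds
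\[
2g_x\ddot g_x-\dot g_x^2+4(x+u)g_x^2=1 .
\]
Hence
\begin{equation}\label{fx}
f_x=\sqrt{g_x}\,e^{-i\theta_x},\qquad \theta_x(t)=\int_0^t\frac{ds}{2g_x(s)},
\end{equation}
solves (\ref{mode}). The measures $A=|f_x|^2\nu$, $B=\re(\bar f_x\dot f_x)\nu$ and $C=|\dot f_x|^2\nu$ are periodic in $t$ and saturate (\ref{unc}). Their occupation is
\[
n=\frac{(2\omega g_x-1)^2+\dot g_x^2}{8\omega g_x}\,\nu=O(\omega^{-4})\,\nu ,
\]
so $K$ is finite by (\ref{hyp}). Their contribution to $\rho$ is
\begin{equation}\label{rv}
\bigl[\rho_v(M)+O(\epsilon^2)\bigr]-2\epsilon\bigl[\Pi(M,\Omega)+O(\epsilon^2)\bigr]\cos\vartheta ,
\end{equation}
where both brackets are independent of $t$.

\emph{Resonant momenta.} We have $1/(2g_x)=\sqrt{x+M}\,(1+O(\epsilon/a))$, and the relative error has $x$-derivative $O(\epsilon/a^2)$. So for small $\epsilon$ the phase $\theta_x(t_*)$ increases strictly to infinity with $x$. At $x=0$ it equals $2\pi\sqrt M/\Omega+O(\epsilon)$, which is less than $2\pi$. For each integer $j\ge2$ there is thus a unique $x_j>0$ with $\theta_{x_j}(t_*)=j\pi$. It depends continuously on $(M,\Omega)$, and $a_j=a(x_j)$ is comparable to $j^2$. Define the even periodic functions
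\[
e_0=1,\qquad e_1=\cos\vartheta,\qquad e_j=(1-y/a_j)\cos2\theta_{x_j}\quad(j\ge2).
\]

\emph{Expansion of the gap equation.} Let $\varphi=2\pi t/t_*$. We use the Banach algebra of periodic functions with the norm $\|\sum c_le^{il\varphi}\|=\sum(1+|l|)^2|c_l|$. This norm is dominated by the $C^4$ norm, so $\|\vartheta-\varphi\|=O(\epsilon)$.

The function $1/g_{x_j}$ differs from its mean by $O(\epsilon/j)$ in norm. Integrating gives $\|2\theta_{x_j}-j\varphi\|=O(\epsilon)$, uniformly in $j$. Consequently
\[
\|e_j-\cos j\varphi\|\le{\rm const}\cdot\epsilon\,\|\cos j\varphi\|\qquad\text{for all }j\ge0 .
\]
The linear map $\cos j\varphi\mapsto e_j$ on even functions is therefore within $O(\epsilon)$ of the identity, and it is inverted by a Neumann series. Since $h(u)=h(M)+2\epsilon h'(M)e_1+O(\epsilon^2)$ in norm, we obtain $h(u)=\sum_{j\ge0}\alpha_je_j$ with
\begin{equation}\label{alpha}
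\alpha_0=h(M)+O(\epsilon^2),\qquad \alpha_1=2\epsilon h'(M)+O(\epsilon^2),\qquad
\sum_{j\ge2}j^2|\alpha_j|=O(\epsilon^2).
\end{equation}
Each term of the Neumann series is continuous in $(M,\Omega)$, and the series converges uniformly. So the sequence $(\alpha_j)$ is continuous in $(M,\Omega)$ in the weighted norm.

\emph{Condensates.} For $j\ge2$ let
\[
\phi_j=\sqrt{2|\alpha_j|(1-y/a_j)}\times
\begin{cases}\cos\theta_{x_j},&\alpha_j\ge0,\\ \sin\theta_{x_j},&\alpha_j<0.\end{cases}
\]
This is a real solution of (\ref{mode}) at $x=x_j$, and
\[
\phi_j^2=|\alpha_j|(1-y/a_j)+\alpha_je_j .
\]
Add to $(A,B,C)$ an atom at $x_j$ with weights $(\phi_j^2,\phi_j\dot\phi_j,\dot\phi_j^2)$. The new state is periodic and satisfies (\ref{unc}) and (\ref{ABC}). By (\ref{alpha}) the atoms add $O(\epsilon^2)$ to $K$.

By construction $\rho$ and $h(u)$ now have the same coefficients of $e_j$ for all $j\ge2$. By (\ref{rv}) and (\ref{alpha}), the coefficients of $e_0$ and $e_1$ agree if
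\begin{equation}\label{two}
h(M)-\rho_v(M)=O(\epsilon^2),\qquad h'(M)+\Pi(M,\Omega)=O(\epsilon),
\end{equation}
where the right sides are definite continuous functions of $(M,\Omega)$.

The left sides vanish at $(m^2,\Omega_0)$. Since $\rho_v'(M)=-\Pi(M,0)$, their Jacobian there is triangular with diagonal entries
\[
\Pi(m^2,0)-\Pi(m^2,\Omega_0)<0,\qquad \partial_\Omega\Pi(m^2,\Omega_0)>0 .
\]
So the left sides define a local diffeomorphism. Applying its inverse turns (\ref{two}) into a fixed point equation on the disc. Brouwer's theorem gives a solution at distance $O(\epsilon)$ from $(m^2,\Omega_0)$. For these parameters $\rho=h(u)$, which is (\ref{gap}). The energy tends to its vacuum value by dominated convergence.
\end{proof}

\section{Polynomial potentials}\label{poly}

For a quartic potential $h$ is linear, and the solutions of the previous section need no condensates. In this section we show that for any polynomial of higher degree such a structure at high momenta is unavoidable. The result holds at every energy and for either sign of $U''$.

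Consider a bounded solution on $\R$ with reflectionless $u$, for example a late-time limit. For $x=k^2>0$, eq. (\ref{xi}) gives
\begin{equation}\label{gx}
g_x(t)\equiv\im G(x+i0,t)=\frac1{2k}\exp\Bigl(-\int_{-b}^0\frac{\xi(\lambda,t)}{x-\lambda}\,d\lambda\Bigr),
\qquad 0\le1-2kg_x\le\frac{u}{2x}.
\end{equation}
With this $g_x$, formula (\ref{fx}) is the boundary value of $\psi_-$ with normalized Wronskian. It is the natural mode of positive frequency. Expanding the state in $f_x$ and $\bar f_x$ gives, on $x>0$,
\begin{equation}\label{wz}
A(t)=|f_x(t)|^2\,w+\re\bigl(f_x(t)^2\,\zeta\bigr),\qquad |\zeta|\le w .
\end{equation}
The measures $w$ and $\zeta$ do not depend on time, and $\zeta$ is the amplitude of correlated pairs. Explicitly,
\[
w=2|\dot f_x|^2A-4\re(\bar f_x\dot f_x)B+2|f_x|^2C .
\]
By (\ref{gx}), $|f_x|^2\le1/(2k)$. Landau's inequality $\|\dot f\|_\infty^2\le4\|f\|_\infty\|\ddot f\|_\infty$ then gives $|\dot f_x|^2\le{\rm const}\cdot k$ for $x\ge1$. Hence
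\begin{equation}\label{wb}
w\le{\rm const}\,(kA+C/k)\le{\rm const}\,(n+\nu)\qquad\text{on }x\ge1 .
\end{equation}

\begin{theorem}\label{T4}
Let $U$ be a polynomial of degree at least three in $\rho$. Consider a bounded solution on $\R$ with reflectionless $u$. If $\int_{x\ge1}e^{sk}\,d|\zeta|<\infty$ for every $s$, then the solution is independent of time.
\end{theorem}

With a Gaussian regulator this gives a direct alternative for the initial value problem. A bounded solution either relaxes, or one of the moments $\int e^{sk}\,d(A+C)$ is unbounded in time. Indeed, uniform bounds on all these moments pass to every late-time limit, and then (\ref{wb}) and Theorems \ref{T1} and \ref{T4} apply.

The proof is a test on poles in complex time. The meromorphic continuation of reflectionless potentials is known \cite{Kot}, and the use of trivial monodromy follows \cite{DG}. We derive the bounds that we need.

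\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Continuation to complex time.} First let $u$ be a multi-soliton potential with $u\le b'$. The standard formulas \cite{Mar} give, up to a constant phase in $f_x$,
\[
u=2\partial_t^2\log\tau,\qquad f_x=\frac{e^{-ikt}}{\sqrt{2k}}\,\frac{\tau_k}{\tau},\qquad
\tau=\sum_lc_le^{\beta_lt},\qquad \tau_k=\sum_lc_le^{i\gamma_l(k)}e^{\beta_lt}.
\]
The sums are finite, $c_l>0$, and $\beta_l$ and $\gamma_l(k)$ are real. Multiplying $\tau$ and $\tau_k$ by a common exponential, we arrange $\tau(0)=1$ and $\dot\tau(0)=0$. Then $\tau(t)\le e^{b't^2/4}$ for real $t$.

Write $f^*(t)=\overline{f(\bar t)}$. The combination
\[
\tau^2-\tau_k\tau_k^*=\sum_{l,l'}c_lc_{l'}\bigl(1-\cos(\gamma_l-\gamma_{l'})\bigr)e^{(\beta_l+\beta_{l'})t}
\]
has nonnegative coefficients. So its modulus is bounded by its value at $\re t$, which is estimated in (\ref{gx}). For all complex $t$ we obtain
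\begin{equation}\label{cb}
|\tau|\le e^{b'|t|^2/4},\qquad
|\tau f_x|\le\frac{e^{k|t|+b'|t|^2/4}}{\sqrt{2k}},\qquad
\Bigl|\tau^2\Bigl(f_xf_x^*-\frac1{2k}\Bigr)\Bigr|\le\frac{b'\,e^{b'|t|^2/2}}{4k^3}.
\end{equation}

Now approximate the given $u$ by multi-solitons with a common bound $b'$, using Marchenko's theorem. The Green's functions converge for non-real $z$. The logarithms in (\ref{xi}) form a normal family off $[-b',0]$, so $g_x$ and $f_x$ converge as well. By Montel's theorem, $\tau$ and $\tau f_x$ converge to entire functions. These obey (\ref{cb}), and $u=2\partial_t^2\log\tau$.

\emph{Absence of residues.} For $x>0$ all solutions of (\ref{mode}) are thus single-valued away from the zeros of $\tau$, and they become entire when multiplied by $\tau$. Solutions with fixed data at $t=0$ depend analytically on $x$ along any path that avoids these zeros. So these solutions and their $x$-derivatives are single-valued for every $x$. By the maximum principle, $\tau$ times such a solution is entire and locally bounded, uniformly for $0\le x\le1$. For two such solutions,
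\[
f\tilde f=\partial_t\bigl(\dot f\,\partial_x\tilde f-f\,\partial_x\dot{\tilde f}\bigr).
\]
Hence a product of two solutions has no residues.

We write $\rho(t)-\rho(0)$ as the integral of $A(t)-A(0)$, and use (\ref{wz}) on $x>1$. By (\ref{wb}) we have $\int_{x>1}k^{-3}dw<\infty$. Together with (\ref{cb}) and the hypothesis on $\zeta$, this shows that the integral, multiplied by $\tau^2$, converges locally uniformly in the complex plane. So $\rho$ is meromorphic and all its residues vanish. The identity $u=F(\rho)$ continues to complex $t$.

\emph{Counting the order of a pole.} At a zero of $\tau$ the function $u$ has a pole of order exactly two. Since $\deg F\ge2$, the identity $u=F(\rho)$ forces $\deg F=2$ and a simple pole of $\rho$. A simple pole has a nonzero residue, which is impossible. So $\tau$ has no zeros. By (\ref{cb}), $\log\tau$ is a polynomial of degree at most two, and $u$ is constant. Then $\rho$ is constant as well, being a continuous root of $F(\rho)=u$. Lemma \ref{const} completes the proof.
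\end{proof}

The solutions of Theorem \ref{T3} are bounded and reflectionless, since they are their own late-time limits. So the hypothesis on $\zeta$ cannot be dropped. For a polynomial $U$ of degree at least three, these solutions must contain infinitely many condensates.

\section{Summary and discussion}\label{sum}

We studied the homogeneous large $N$ equations in $d\ge2$ for an arbitrary potential. The classical description found in $d=1$ \cite{Asnin} survives in a weaker and universal form: at late times the mass is a limit of multi-soliton potentials, whatever $U$ is.

The shape of $U_{\rm eff}$ no longer determines the type of motion. In $d=1$ every well supports undamped oscillations. In $d\ge2$ a well with $U''>0$ supports none at low energy. A well with a singlet bound state of mass between $m$ and $2m$ supports exact ones, and their mass follows the pendulum equation (\ref{lame}). For polynomial interactions beyond the quartic one, no undamped motion is possible without pairs of arbitrarily high momenta.

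Three questions remain open. First, we do not know whether convexity of $U$ alone implies relaxation, without condition (\ref{crit}). Second, relaxation as defined here means that every late-time limit is stationary. We have not excluded an ever slower drift along the family of stationary states, so we do not claim that $u(t)$ has a single limit. Third, the periodic solutions use specially prepared condensates, and we have not shown that smooth initial states approach them.

Our results concern the equations at $N=\infty$. They do not cover a lattice or a sharp cutoff, for which (\ref{hyp}) fails and oscillations can persist even for a repulsive quartic interaction \cite{GSD}.

\appendix
\section{Existence of bounded solutions}\label{exist}

In this appendix we show that a state trapped in a well of $U_{\rm eff}$ gives a bounded solution. Let the initial state have finite $K$ and energy $E_0$, and suppose that
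\[
\rho_-<\rho(0)<\rho_+,\qquad E_0<U_{\rm eff}(\rho_-),\qquad E_0<U_{\rm eff}(\rho_+).
\]
We claim that there is a bounded solution on $[0,\infty)$ with these data and with $E(t)\le E_0$. Any such solution stays in $(\rho_-,\rho_+)$, because $\rho$ is continuous and $E\ge U_{\rm eff}(\rho)$. We neither need nor claim uniqueness.

Freeze the modes with $x>X$ in the state $n=p=0$. Eqs. (\ref{gap}) and (\ref{ABC}) become an ordinary differential equation with a locally Lipschitz right side, in the Banach space of measures on $[0,X]$. Its flow preserves (\ref{unc}), since $\det T_x=1$. It also satisfies
\[
\dot K=\tfrac12(\mu^2-u)\dot\rho ,
\]
so it conserves $E$.

As $X\to\infty$, the initial values of $\rho$ and $E$ for the truncated state tend to $\rho(0)$ and $E_0$. For large $X$ the truncated solution therefore cannot reach $\rho_\pm$. Then $K=E-U(\rho)+\frac12\mu^2\rho$ is bounded uniformly in $t$ and $X$. This bounds the norm of the state, so the truncated solution exists for all $t\ge0$.

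The argument of Lemma \ref{compact} now gives a subsequence $X\to\infty$ along which the truncated solutions converge to a bounded solution with the prescribed data. The bound $E(t)\le E_0$ follows because $\rho$ converges and $K$ is lower semicontinuous under vague convergence.

\end{document}
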